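\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\HK}{\mathsf{H\kern-2pt K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{dif}}
\newcommand{\con}{\mathrm{con}}

\begin{document}

\title[A capacity criterion for Minimizing Movements]{A capacity criterion for Minimizing Movements of fast reaction-diffusion equations with measure data}
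\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Minimizing Movements of the divergences
\[
\E(\mu)=\mu(\T)-\frac1q\int_\T u^q\dd\mm+\frac{1-q}{q},\qquad \mu=u\mm+\mu^\perp,\qquad 0<q<1,
\]
from a smooth positive probability measure $\mm$ on the $d$-dimensional torus $\T$. The distance is the Hellinger-Kantorovich distance with reaction parameter $\Sigma>0$ or the Wasserstein distance ($\Sigma=0$). For all $d$ and $q$ and for every finite initial measure $\mu_0$, the scheme converges as the time step tends to zero, and its limit is
\[
\mu(t)=u(t)\mm+e^{-\Sigma t}\mu_0^{\con},\qquad t>0.
\]
Here $\mu_0^{\con}$ is the part of $\mu_0$ that is concentrated on a set of zero $W^{2,1/(1-q)}$-capacity. The remainder $\mu_0-\mu_0^{\con}$ becomes absolutely continuous at once and is the initial trace of $u$, a uniquely characterized solution of a fast reaction-diffusion equation. No geodesic convexity is assumed, and in general the limit is singled out neither by the weak form of the equation nor by the energy dissipation equality. The main step is an estimate for the Newtonian potentials of the discrete solutions that is uniform in the time step.
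\end{abstract}

\maketitle

\section*{Introduction}

De Giorgi \cite{DG} proposed to define evolutions of steepest descent by iterated minimization. Given an energy $\E$, a distance $\mathsf D$ and a time step $\tau>0$, one solves
\begin{equation}\label{eq:scheme}
\mu_\tau^0:=\mu_0,\qquad \mu_\tau^n\in\operatorname*{argmin}\,\Phi(\tau,\mu_\tau^{n-1},\cdot),\qquad \Phi(\tau,\nu,\mu):=\E(\mu)+\frac1{2\tau}\mathsf D(\mu,\nu)^2 .
\end{equation}
The \emph{discrete solution} is given by $\mu_\tau(0):=\mu_0$ and $\mu_\tau(t):=\mu_\tau^n$ for $(n-1)\tau<t\le n\tau$.

\begin{dfntn}[\cite{DG}]
We write $\mathrm{MM}(\Phi;\mu_0)$ for the set of pointwise limits of discrete solutions as $\tau\downarrow0$, and $\mathrm{GMM}(\Phi;\mu_0)$ for the set of pointwise limits along sequences $\tau_k\downarrow0$. Their elements are called \emph{Minimizing Movements} and \emph{Generalized Minimizing Movements}.
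\end{dfntn}

With the Wasserstein distance, the scheme produces solutions of diffusion equations \cite{JKO,AGS}. Flei\ss ner \cite{Fl} proved that with the Hellinger-Kantorovich distance it produces, along subsequences, weak solutions of
\begin{equation}\label{eq:general}
\partial_tu=\Lambda\operatorname{div}\big[u\nabla(F'(u)+V)\big]-\Sigma\,(F'(u)+V)u .
\end{equation}
In her theorem $F$ grows superlinearly and the initial energy is finite, so that all measures involved have densities. In (\cite{Fl}, Sect.~3.3) she also observes that the scheme does not produce every weak solution, and she proposes to study the energy dissipation inequality as a source of further information. This raises two questions: does the scheme converge, and which solution does it select?

Both questions are particularly delicate if $F$ has linear growth. Then singular measures have finite energy and the scheme can start from them, whereas the weak formulation does not say whether a singular part has to diffuse. We answer both questions for the basic family of such energies.

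Let $\T=\R^d/\mathbb Z^d$, with distance $\mathsf d$, and let $\M$ be the set of finite nonnegative measures on $\T$. We denote the total variation norm by $\|\cdot\|$ and weak convergence by $\rightharpoonup$. We fix a probability measure $\mm=m\dd x$ with $0<m\in C^\infty(\T)$, and exponents
\[
0<q<1,\qquad p:=\frac1{1-q}\in(1,\infty).
\]
For $\mu=u\mm+\mu^\perp$ with $\mu^\perp\perp\mm$ we set
\begin{equation}\label{eq:energy}
\E(\mu):=\int_\T\Big(u-\frac{u^q}{q}+\frac{1-q}{q}\Big)\dd\mm+\mu^\perp(\T)\ \ge\ 0 .
\end{equation}
Up to a factor, this is the power divergence, or $\alpha$-divergence, of order $q$. For $q=1/2$ it is the squared Hellinger distance to $\mm$. We refer to Mielke and Zhu \cite{MZ} for the role of these functionals in sampling and for entropy decay estimates. With $\Lambda=1$, the formal gradient flow equation is
\begin{equation}\label{eq:pde}
\partial_tu=\LL u^q-\Sigma u,\qquad \LL:=\frac1{p-1}\Delta_m+\Sigma,\qquad \Delta_m:=\frac1m\operatorname{div}(m\nabla\,\cdot\,).
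\end{equation}
For $m\equiv1$ this is \eqref{eq:general} with $F(u)=-u^q/q$ and $V\equiv1$.

The variational theory for singular data rests on geodesic convexity. In the Wasserstein case this requires McCann's condition $q\ge1-1/d$, see \cite{Mc,AGS,OT}. Fornaro, Lisini, Savar\'e and Toscani \cite{FLST} use it to describe the singular part for a general class of sublinear diffusions with drift in dimension one. For the Hellinger-Kantorovich distance, the scheme is known to converge for geodesically semiconvex internal energies by the work of Laschos and Mielke \cite{LM,La}. But $-\int u^q$ is geodesically convex only for $d/(d+2)\le q\le1/2$ \cite{LMS23}, and this range is empty if $d\ge3$. Recent estimates for the Wasserstein scheme for fast diffusion in low dimension are due to Coudreuse \cite{Co}.

For the equation $\partial_tu=\Delta u^q$ itself, Brezis and Friedman \cite{BF} showed that a Dirac mass is not the initial trace of a function-valued solution if $q\le1-2/d$. Pierre \cite{P87} found that the possible traces are the measures vanishing on sets of zero $W^{2,p}$-capacity. The capacity condition below is therefore Pierre's. Our contribution is that De Giorgi's scheme obeys exactly this condition. To our knowledge, its limit for general singular data had not been identified outside the geodesically convex range, even in the Wasserstein case.

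\subsection{The Hellinger-Kantorovich distance}

The distance $\HK_{\Lambda,\Sigma}$ was introduced in \cite{LMS18,KMV,CPSV}, and we use the parameters of \cite{Fl}. Since $\HK_{\Lambda,\Sigma}^2=\Lambda^{-1}\HK_{1,\Sigma/\Lambda}^2$, we may rescale time and work with $\HK:=\HK_{1,\Sigma}$. For $\Sigma>0$ put
\[
\kappa:=\frac\Sigma2,\qquad \omega:=\frac{\sqrt\Sigma}{2},\qquad \theta(z):=\frac{1-e^{-\kappa z}}{\kappa},\qquad \cc(x,y):=-\frac1{\omega^2}\log\cos\big(\omega\,\mathsf d(x,y)\big),
\]
with $\cc:=+\infty$ where $\omega\mathsf d\ge\pi/2$. For $\gamma=f\mu$ let $\mathrm{KL}(\gamma|\mu):=\int(f\log f-f+1)\dd\mu$, and let $\mathrm{KL}(\gamma|\mu):=+\infty$ if $\gamma\not\ll\mu$. By (\cite{LMS18}, Sects.~6 and 7), $\HK$ metrizes weak convergence and
\begin{align}
\tfrac12\HK(\mu,\nu)^2&=\min_\gamma\Big\{\int\cc\dd\gamma+\frac1\kappa\mathrm{KL}(\gamma_1|\mu)+\frac1\kappa\mathrm{KL}(\gamma_2|\nu)\Big\}\label{eq:primal}\\
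&=\sup\Big\{\int\theta(\phi)\dd\mu+\int\theta(\psi)\dd\nu:\ \phi,\psi\in C(\T),\ \phi(x)+\psi(y)\le\cc(x,y)\Big\}.\label{eq:dual}
\end{align}
Here $\gamma$ ranges over the finite nonnegative measures on $\T\times\T$, and $\gamma_1,\gamma_2$ are its marginals.

We include the case $\Sigma=0$ by setting $\kappa=\omega=0$, $\theta(z)=z$, $\cc=\mathsf d^2/2$, and by reading the entropy terms as the constraints $\gamma_1=\mu$, $\gamma_2=\nu$. Then $\HK$ is the Wasserstein distance and \eqref{eq:dual} is Kantorovich duality. From now on $\Sigma\ge0$, and $\Phi$ is built from \eqref{eq:energy} and $\mathsf D=\HK$.

\subsection{Capacity and the limit of the scheme}

We call a compact set $K\subset\T$ \emph{negligible} if
\[
\operatorname{Cap}_{2,p}(K):=\inf\big\{\|\zeta\|_{W^{2,p}}^p:\ \zeta\in C^\infty(\T),\ \zeta\ge1\text{ on }K\big\}=0 .
\]
Such sets are Lebesgue null. A measure is \emph{diffuse} if it vanishes on every negligible set, and \emph{concentrated} if it is carried by a countable union of negligible sets. Choosing such a union $N$ with maximal $\mu(N)$ gives the unique decomposition
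\[
\mu=\mu^{\dif}+\mu^{\con},\qquad\mu^{\con}=\mu|_N,
\]
into a diffuse and a concentrated measure. We write $G:=(1-\Delta)^{-1}$ and use three classical facts. They are local and thus carry over from $\R^d$ to $\T$.

\begin{prpstn}[\cite{AH}, Sects.~3.3 and 5.1; \cite{FP,BP}]\label{prop:cap}\
\begin{enumerate}[\rm(1)]
\item If $K$ is negligible, there are smooth functions $0\le\zeta_j\le1$ with $\zeta_j\to1_K$ pointwise and $\|\zeta_j\|_{W^{2,p}}\to0$.
\item A measure is diffuse if and only if it is the limit in total variation of an increasing sequence $\nu_j\in\M$ with $G\nu_j\in L^{1/q}(\T)$.
\item If $2p>d$, only the empty set is negligible. If $2p\le d$, every compact set of finite $\mathscr H^{d-2p}$-measure is negligible, and every negligible set has Hausdorff dimension at most $d-2p$.
\end{enumerate}
\end{prpstn}

Our main result, Thm.~\ref{thm:main}, states that for \emph{every} $\mu_0\in\M$
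\[
\mathrm{MM}(\Phi;\mu_0)=\mathrm{GMM}(\Phi;\mu_0)=\{\mu\},\qquad\mu(t)=u(t)\mm+e^{-\Sigma t}\mu_0^{\con}\quad(t>0),
\]
where $u$ is the unique solution of \eqref{eq:pde}, in the sense of Def.~\ref{def:adm}, with initial trace $\mu_0^{\dif}$. For example, the Wasserstein flow of the squared Hellinger distance dissolves the volume measure of a submanifold instantly if the codimension is at most three. If the codimension is four or more, the measure never moves.

It is easy to see that $\mu_0^{\con}$ does not diffuse. The difficulty is to show that all of $\mu_0^{\dif}$ does. For the equation this can be done with potentials, because $\partial_tGu$ is a negative multiple of $u^q$ up to terms of lower order. The scheme satisfies this relation only up to an error. Near singularities the error can be as large as the main term, and it has no sign, since it involves the full Hessian of the test function. We absorb it with a nonlinear potential in which the layer $\{u>\xi\}$ of the density is smoothed on the scale $\sqrt{\tau\xi^{q-1}}$. For data that are bounded below by a positive multiple of $\mm$, this leads to
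\[
Gu_\tau(t)\ \le\ C\,t^{-1/q}\,G\big[(G\mu_0)^{1/q}\big]
\]
on bounded time intervals, uniformly in small $\tau$ (Thm.~\ref{thm:potential}).

The paper is organized as follows. Sect.~\ref{sec:step} analyzes a single step of the scheme and derives first properties of its limits. Sect.~\ref{sec:potential} proves the potential estimate. The main theorem is stated in Sect.~\ref{sec:statement} and proved in Sect.~\ref{sec:proof}. Sect.~\ref{sec:comments} discusses consequences and open cases.

\section{The minimization step and first properties of the limits}\label{sec:step}

We always assume $\kappa\tau\le1/2$. If $\Sigma=0$, the null measure is a fixed point of the scheme, and we leave this trivial case aside in the next lemma.

\begin{lmm}\label{lem:step}
For $\nu\in\M$, the functional $\Phi(\tau,\nu,\cdot)$ has a unique minimizer $J_\tau\nu=\mu=u\mm+\mu^\perp$. There is a Lipschitz function $P\ge0$ with
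\begin{equation}\label{eq:P}
u=P^{-p}\ \text{ a.e.},\qquad\mu^\perp(\{P>0\})=0,\qquad a:=1-\kappa\tau(P-1)\ge0,
\end{equation}
and with the following properties.
\begin{enumerate}[\rm(1)]
\item Let $\phi:=\theta^{-1}(\tau(P-1))\in(-\infty,+\infty]$ and $\psi(y):=\inf\{\cc(x,y)-\phi(x):\cc(x,y)<\infty\}$. Then $\psi$ is finite $\nu$-a.e., and there is a plan $\gamma$ such that
\begin{equation}\label{eq:opt}
\gamma_1=a\mu,\qquad\gamma_2=e^{-\kappa\psi}\nu,\qquad\phi(x)+\psi(y)=\cc(x,y)<\infty\quad\gamma\text{-a.e.}
\end{equation}
\item Let $s:=\tau P$, with the convention $\nabla s:=0$ on $\{P=0\}\cup\{a=0\}$, and let
\[
Q:=a^2+\omega^2|\nabla s|^2,\qquad T(x):=x-\frac1\omega\arctan\Big(\frac{\omega|\nabla s|}{a}\Big)\frac{\nabla s}{|\nabla s|},
\]
where $T(x):=x-\nabla s(x)$ if $\Sigma=0$ or $\nabla s(x)=0$. Then
\begin{gather}
\nu=T_\#(Q\mu),\qquad s\circ T\le s-\tfrac13|\nabla s|^2\quad\mu\text{-a.e.},\label{eq:monge}\\
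\HK(\mu,\nu)^2=\int\big(|\nabla s|^2+\Sigma\tau^2(P-1)^2\big)\dd\mu .\label{eq:cost}
\end{gather}
\item We have $|\nabla s|^2\le3s$ a.e., the function $\sqrt s$ is $1$-Lipschitz, and $\{P=0\}$ is negligible. If $\nu$ is diffuse, then $\mu^\perp=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
The energy is convex and has weakly compact sublevels, so minimizers exist. We insert \eqref{eq:dual}, apply the minimax theorem and write $\theta(\phi)=\tau(P-1)$. Since $\inf_{z\ge0}(Pz-z^q/q)=-P^{1-p}/(p-1)$ for $P\ge0$, the minimum of $\tau\Phi(\tau,\nu,\cdot)$ equals the supremum of
\[
\mathcal J(\phi,\psi):=\frac{\tau}{p-1}\int(1-P^{1-p})\dd\mm+\int\theta(\psi)\dd\nu
\]
over the pairs in \eqref{eq:dual} with $P\ge0$.

Along a maximizing sequence we have $\psi_n\le-\phi_n\le\tau$, and we may assume that $\phi_n=\min_y(\cc(\cdot,y)-\psi_n(y))$. The functions $\theta(\phi_n)$ are then uniformly Lipschitz. They are also uniformly bounded: this is clear for $\Sigma>0$, and for $\Sigma=0$ it holds because $\nu\ne0$ forces $\max\psi_n$ to stay bounded below. So a subsequence of $P_n$ converges uniformly to a Lipschitz function $P\ge0$ with $a\ge0$. Define $\phi,\psi$ as in (1). Then $\limsup\psi_n\le\psi$, and by Fatou's lemma $\mathcal J(\phi,\psi)$ is at least the minimum. In particular, $\theta(\psi)\in L^1(\nu)$ and $P>0$ a.e.

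Let $\mu$ be any minimizer and let $\gamma$ be optimal in \eqref{eq:primal}. For $\Sigma>0$ we use the inequality $\kappa^{-1}(f\log f-f+1)+fz\ge\theta(z)$, with equality only for $f=e^{-\kappa z}$. It shows that $\psi\in L^1(\gamma_2)$, and hence $\phi\in L^1(\gamma_1)$. For $\Sigma=0$ these two facts are obvious. In both cases
\begin{equation}\label{eq:chain}
\tau\Phi(\tau,\nu,\mu)\ \ge\ \tau\E(\mu)+\int\theta(\phi)\dd\mu+\int\theta(\psi)\dd\nu\ \ge\ \mathcal J(\phi,\psi).
\end{equation}
Equality must hold throughout, which gives \eqref{eq:P} and \eqref{eq:opt}.

For $\gamma$-a.e.\ $(x,y)$ we have
\begin{equation}\label{eq:descent}
\phi(y)\le-\psi(y)=\phi(x)-\cc(x,y).
\end{equation}
If $P(x)=0$, then $\phi$ is minimal at $x$, and $y=x$. Otherwise we may assume that $P$ is differentiable at $x$. Since $x$ minimizes $\cc(\cdot,y)-\phi$, the first order condition, written for a lift of $y$ closest to $x$, gives $y=T(x)$ and $e^{\kappa\cc(x,y)}=1+\omega^2|\nabla s|^2/a^2$. Thus $a(x)e^{\kappa\psi(y)}=Q(x)$, and $\nu=e^{\kappa\psi}\gamma_2=T_\#(Q\mu)$. By \eqref{eq:descent} and $a\le3/2$,
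\[
s(x)-s(y)\ \ge\ \theta(\phi(x))-\theta\big(\phi(x)-\cc(x,y)\big)\ =\ \frac{|\nabla s(x)|^2}{2a(x)}\ \ge\ \frac13|\nabla s(x)|^2 .
\]
Formula \eqref{eq:cost} is immediate for $\Sigma=0$. For $\Sigma>0$ it follows from equality in \eqref{eq:chain} and from $\int\theta(\psi)\dd\nu=\kappa^{-1}\int(Q-a)\dd\mu$.

The function $P$ was chosen independently of $\mu$, and $\nu=T_\#(Qu\mm)+(1+\kappa\tau)^2\mu^\perp$. Hence the minimizer is unique, and $\mu^\perp\le\nu|_Z$ for $Z:=\{P=0\}$. From \eqref{eq:monge} and $s\ge0$ we get $|\nabla s|^2\le3s$, so $\sqrt s$ is $1$-Lipschitz. Therefore $u\ge\tau^pr^{-2p}$ on the $r$-neighbourhood $Z_r$ of $Z$. A cut-off function on the scale $r$ gives
\[
\operatorname{Cap}_{2,p}(Z)\le Cr^{-2p}\mm(Z_r)\le C\tau^{-p}\int_{Z_r}u\dd\mm\to0\qquad(r\downarrow0),
\]
because $\mm(Z)=0$. This proves (3).
\end{proof}

\begin{rmrk}\label{rem:converse}
Conversely, suppose that $P>0$ is smooth, $a>0$, and \eqref{eq:opt} holds for $\mu=P^{-p}\mm$ and some $\nu,\gamma$. Then \eqref{eq:chain} is an equality for $\mu$ and holds as an inequality for all competitors, so $\mu=J_\tau\nu$. In particular, for $0<\ell\le1$,
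\begin{equation}\label{eq:constants}
J_\tau(\ell\mm)=\hat\ell\mm,\qquad\text{where}\quad\ell=a^2\hat\ell,\quad a=1-\kappa\tau(\hat\ell^{-1/p}-1)\in[0,1],
\end{equation}
and $\ell\le\hat\ell\le1$. If $\Sigma>0$, this also holds for $\ell=0$, since then $\gamma=0$ and $a\equiv0$.
\end{rmrk}

The next proof adapts the argument of Jacobs, Kim and Tong \cite{JKT} for the Wasserstein scheme. See also \cite{LS} for comparison principles of this kind.

\begin{lmm}\label{lem:comparison}
Let $\nu,\nu'\in\M$ and let $\nu$ be diffuse.
\begin{enumerate}[\rm(1)]
\item If $\nu\le\nu'$, then $J_\tau\nu\le J_\tau\nu'$.
\item If $\nu'$ is diffuse too and $\nu,\nu'\ge\eps\mm$ with $0<\eps\le1$, then $J_\tau\nu,J_\tau\nu'\ge\eps\mm$, and $\|J_\tau\nu-J_\tau\nu'\|\le(1+C_\eps\tau)\|\nu-\nu'\|$ for $\tau\le\tau_\eps$.
\end{enumerate}
\end{lmm}

\begin{proof}
We mark the objects belonging to $\nu'$ with a prime. Let $E_1:=\{\phi<\phi'\}=\{P<P'\}$ and $E_2:=\{\psi>\psi'\}$. For $\gamma$-a.e.\ $(x,y)$ with $x\in E_1$ we have $\psi(y)>\cc(x,y)-\phi'(x)\ge\psi'(y)$, so $\gamma_1(E_1)\le\gamma_2(E_2)$. For $\gamma'$-a.e.\ $(x,y)$ with $y\in E_2$ we have $\cc(x,y)-\phi(x)\ge\psi(y)>\cc(x,y)-\phi'(x)$, so $\gamma_2'(E_2)\le\gamma_1'(E_1)$. On $E_1$ we have $a>0$, $a\ge a'$, and $\mu'$ has no singular part. Hence
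\[
\int a\,(u-u')_+\dd\mm\le\gamma_1(E_1)-\gamma_1'(E_1)\le\gamma_2(E_2)-\gamma_2'(E_2)\le\int_{E_2}e^{-\kappa\psi}\dd(\nu-\nu').
\]
Since $J_\tau\nu=u\mm$, this proves (1). The lower bounds in (2) follow from (1) and \eqref{eq:constants}. They give $P\le\eps^{-1/p}$, so that $a$ and $e^{-\kappa\psi}$ are $1+O(\tau)$. We conclude by adding the same inequality with $\nu$ and $\nu'$ exchanged.
\end{proof}

We turn to the discrete solutions $\mu_\tau=u_\tau\mm+\mu_\tau^\perp$. The discrete weak formulation \eqref{eq:weak} below is the counterpart, for measures, of the one in \cite{Fl}. We put
\begin{equation}\label{eq:ell}
\ell(t):=\big(1-e^{-\Sigma t/p}\big)^p .
\end{equation}

\begin{prpstn}\label{prop:limits}
Let $\mu_0\in\M$. The masses $\|\mu_\tau(t)\|$ are bounded uniformly in $\tau$ and $t$. For $\zeta\in C^2(\T)$,
\begin{equation}\label{eq:weak}
\int\zeta\dd(\mu_\tau(t)-\mu_0)=\int_0^t\Big(\int u_\tau^q\,\LL\zeta\dd\mm-\Sigma\int\zeta\dd\mu_\tau\Big)\dd t'+O\big(\tau\|\zeta\|_{C^2}\big).
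\end{equation}
Every sequence $\tau_k\downarrow0$ has a subsequence along which $\mu_{\tau_k}(t)\rightharpoonup\mu(t)$ for all $t\ge0$. Every such limit is weakly continuous and satisfies
\begin{equation}\label{eq:frozen}
\mu(t)(K)=e^{-\Sigma t}\mu_0(K)\ \text{ for all negligible }K,\qquad\mu(t)\ge\ell(t)\mm .
\end{equation}
More precisely, $u_\tau(t)\ge\ell_\tau(t)$ for numbers $\ell_\tau(t)$ that tend to $\ell(t)$ as $\tau\downarrow0$.
\end{prpstn}

\begin{proof}
Minimality gives $\E(\mu_\tau^n)\le\E(\mu_0)$, which bounds the masses, and $\sum_n\HK(\mu_\tau^n,\mu_\tau^{n-1})^2\le2\tau\E(\mu_0)$. In a single step, with $g:=\tau(P-1)$,
\[
\big|Q\,\zeta\circ T-\zeta+\Sigma g\zeta+\nabla s\cdot\nabla\zeta\big|\le C\|\zeta\|_{C^2}\big(\kappa|g|+|\nabla s|\big)^2 .
\]
This is Taylor's formula if $\kappa|g|+|\nabla s|\le1/2$, and it is trivial otherwise. We integrate with respect to $\mu_\tau^n$ and use \eqref{eq:monge} and \eqref{eq:cost}. By truncation, $u^q\in W^{1,1}$ and $\nabla u^q=-(p-1)u\nabla P$. An integration by parts and a summation over $n$ give \eqref{eq:weak}. Compactness and weak continuity follow from the Arzel\`a--Ascoli argument.

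Since $u_\tau^q$ is bounded in $L^{1/q}$, which is the dual of $L^p$, every limit satisfies
\[
\Big|\int\zeta\dd(\mu(t)-\mu_0)+\Sigma\int_0^t\!\!\int\zeta\dd\mu(t')\dd t'\Big|\le Ct\,\|\zeta\|_{W^{2,p}} .
\]
Inserting the functions from Prop.~\ref{prop:cap}(1) proves the first part of \eqref{eq:frozen}.

For the lower bound we may assume $\Sigma>0$. Let $\ell_\tau\mm$ be the discrete solution starting from the null measure. By Lem.~\ref{lem:comparison}, $u_\tau\ge\ell_\tau$. By \eqref{eq:constants}, the numbers $z_n:=\ell_\tau(n\tau)^{1/p}$ satisfy $z_{n-1}=a^{2/p}z_n\le z_n-c\kappa\tau(1-z_n)$, where $c=\min\{1,2/p\}$. Thus $1-z_n\le(1+c\kappa\tau)^{-n}$, and every limit of $\ell_\tau$ is positive for $t>0$. By \eqref{eq:weak} it solves $\dot\ell=\Sigma(\ell^q-\ell)$ with $\ell(0)=0$, so it equals \eqref{eq:ell}.
\end{proof}

The reaction term is not Lipschitz continuous at $u=0$. The lower bound $\ell(t)$ makes the limits stable in spite of this.

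\begin{lmm}\label{lem:stability}
Let $\nu\le\nu'$, with $\nu$ diffuse, and let $\mu,\mu'$ be limits of the corresponding discrete solutions along one sequence $\tau_k\downarrow0$. Put $y_0:=\|\nu'^{\,\dif}-\nu\|$. Then for every $t_*>0$,
\[
y(t):=\big\|\mu'(t)-e^{-\Sigma t}\nu'^{\,\con}-\mu(t)\big\|\le C\big(y_0+y_0^{1/p}\big)\qquad(0\le t\le t_*),
\]
where $C$ depends only on $q,\Sigma,t_*$.
\end{lmm}

\begin{proof}
Let $N$ be a countable union of negligible sets that carries $\nu'^{\,\con}$. By Lem.~\ref{lem:comparison} we have $\mu_\tau\le\mu_\tau'$, and \eqref{eq:frozen} shows that $y(t)=(\mu'(t)-\mu(t))(\T\setminus N)$. By \eqref{eq:weak} with $\zeta\equiv1$, the function $y$ is Lipschitz and
\[
y(t_2)-y(t_1)\le\Sigma\int_{t_1}^{t_2}\limsup_{k\to\infty}\int\big((u'_{\tau_k})^q-u_{\tau_k}^q\big)\dd\mm\dd t\qquad(t_1\le t_2).
\]
This settles the case $\Sigma=0$. Let $\Sigma>0$, and fix $t>0$, a compact set $K\subset N$ and an open set $O\supset K$. The inner integral over $O$ is bounded by a constant multiple of $\mm(O)^{1/p}$. The one over $\T\setminus O$ is at most $\min\{Y_k^q,\,q\,\ell_{\tau_k}(t)^{q-1}Y_k\}$, where $Y_k:=(\mu'_{\tau_k}(t)-\mu_{\tau_k}(t))(\T\setminus O)$. Moreover, $\limsup Y_k\le(\mu'(t)-\mu(t))(\T\setminus K)$. We let $O$ shrink to $K$ and then let $K$ exhaust $N$. Since $\ell(t)^{q-1}\le1+p/(\Sigma t)$ and $qp=p-1$, we obtain
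\[
\dot y\le\Sigma y^q,\qquad\dot y\le\Big(\frac{p-1}{t}+\Sigma\Big)y\qquad\text{a.e.}
\]
The first inequality gives $y(t)\le(y_0^{1/p}+\Sigma t/p)^p$, which proves the claim for $t\le y_0^{1/p}$. The second gives $y(t)\le e^{\Sigma t}(t/t_0)^{p-1}y(t_0)$ for $t\ge t_0>0$. We take $t_0=y_0^{1/p}$, or let $t_0\downarrow0$ if $y_0=0$.
\end{proof}

\section{Potential estimates for the discrete solutions}\label{sec:potential}

In this section we fix $0<\eps\le1$ and $t_*>0$. Constants $c,C>0$ depend only on $d,q,\Sigma,m,\eps,t_*$, and $\tau$ lies below a threshold with the same dependence. We write $f\asymp g$ for $cg\le f\le Cg$. The test functions belong to the cone
\[
\mathcal Z:=\big\{\zeta\in C^\infty(\T)\setminus\{0\}:\ \sigma:=(1-\Delta)\zeta\ge0\big\}.
\]
Its elements $\zeta=G\sigma$ are positive.

Let us first describe the idea. If we test \eqref{eq:monge} with $\zeta\in\mathcal Z$, the first order term yields a multiple of $\tau\int\sigma u^q$. The Taylor remainder has size $\int|D^2\zeta||\nabla s|^2u$ and is not controlled by $\sigma$. But $T$ also lowers $s$ by at least $|\nabla s|^2/3$. We therefore let the test function depend on a second variable $r\asymp\sqrt s$, in such a way that the decrease of $r$ pays for the Hessian. Test functions that depend on the level of the solution are familiar from kinetic formulations \cite{LPT}. The point here is the construction in Lem.~\ref{lem:extension}.

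We regard functions on $\T$ as periodic functions on $\R^d$. Let
\[
\eta(x):=c_\eta(1+|x|^2)^{-d/2-2p},\qquad\int_{\R^d}\eta=1,\qquad\vartheta(x):=\frac{1+|x|^2}{d+4p-2}\,\eta(x).
\]
We denote by $\sA_r$ and $\sB_r$ the convolutions with $r^{-d}\eta(\cdot/r)$ and $r^{-d}\vartheta(\cdot/r)$. Since $\nabla\vartheta=-x\eta$, we have
\begin{equation}\label{eq:dr}
\partial_r\sA_r=r\,\sB_r\Delta .
\end{equation}
The polynomial decay of the kernels gives, for $j\le2$,
\begin{equation}\label{eq:K1}
|D^j\sA_rh|\le Cr^{-j}\sA_r|h|,\qquad|D^j\sB_rh|\le Cr^{-j}\sB_r|h| .
\end{equation}
For $h\ge0$, $|x-x'|\le r$ and $r/2\le r'\le2r$, it also gives
\begin{equation}\label{eq:K2}
\sA_{r'}h(x')\asymp\sA_rh(x),\qquad\sB_{r'}h(x')\asymp\sB_rh(x),\qquad\sA_r^2h\asymp\sA_rh .
\end{equation}
Finally,
\begin{equation}\label{eq:K3}
\sB_r\zeta\le C_0\,\sA_r\zeta\qquad\text{for }\zeta\in\mathcal Z,\ 0<r\le1 .
\end{equation}
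Indeed, since $\Delta\zeta\le\zeta$, the spherical means of $\zeta$ around a point become nonincreasing in the radius after division by the positive radial entire solution of $\Delta h=h$. So the mean of $\zeta$ over a ball of radius $r'\ge r$ is at most $C$ times its mean over the concentric ball of radius $r$. For $r'\ge\sqrt d$ one uses periodicity here. As $\vartheta$ is bounded, radially decreasing and integrable, \eqref{eq:K3} follows.

\begin{lmm}\label{lem:extension}
There are $r_0,c_0>0$ such that every $\zeta\in\mathcal Z$ can be assigned a smooth function $\Psi=\Psi_\zeta$ on $\T\times(0,r_0]$ with the following properties, in which all constants are independent of $\zeta$.
\begin{enumerate}[\rm(1)]
\item $\Psi\asymp\sA_r\zeta$, \ $r|\nabla\Psi|\le C\Psi$, \ and \ $|\Psi_\zeta-\Psi_{\zeta'}|\le C\sA_r|\zeta-\zeta'|$ for $\zeta'\in\mathcal Z$.
\item $-\Delta_m\Psi\ge c\,\sA_r\sigma-C\Psi$.
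\item $-\partial_r\Psi(x',r')\ge c_0\,r\,|D^2\Psi(x,r)|$ whenever $|x-x'|\le r$ and $r/2\le r'\le r$.
\end{enumerate}
Here $\nabla$, $D^2$ and $\Delta_m$ act on $x$. For fixed $\zeta$, the functions $\Psi(\cdot,r)$ are bounded in $C^2$ and converge uniformly to $\Psi(\cdot,0):=m^{-1/2}\zeta$ as $r\downarrow0$.
\end{lmm}

\begin{proof}
For $\delta>0$ consider the vector valued operator $\mathcal Dh:=(3C_0h,\,\delta\nabla h,\,\delta D^2h)$, and let $r_0:=\min\{1,\sqrt{\delta/(3C_0)}\}$. By \eqref{eq:K1}, we can fix $\delta$ so small that
\begin{equation}\label{eq:small}
r^2|\mathcal D\sA_rh|\le\tfrac12\sA_r|h|,\qquad r^2|\mathcal D\sB_rh|\le\tfrac12\sB_r|h|\qquad(0<r\le r_0).
\end{equation}
With the Euclidean norm $|\cdot|$, we define
\[
f_r:=|\mathcal D\sA_r\zeta|>0,\qquad h_r:=\sA_r\zeta-r^2f_r,\qquad\Psi(\cdot,r):=m^{-1/2}\sA_rh_r .
\]
By \eqref{eq:small} we have $\frac12\sA_r\zeta\le h_r\le\sA_r\zeta$, and replacing $\zeta$ by $\zeta'$ changes $h_r$ by at most $\frac32\sA_r|\zeta-\zeta'|$. Together with \eqref{eq:K1} and \eqref{eq:K2}, this gives (1).

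Next, $|\Delta\zeta|\le\sigma+\zeta$. The convexity of the norm, \eqref{eq:dr} and \eqref{eq:small} yield
\begin{equation}\label{eq:f}
r^2\Delta f_r\ge-r^2|\mathcal D\sA_r\Delta\zeta|\ge-\tfrac12\sA_r(\sigma+\zeta),\qquad r|\partial_rf_r|\le r^2|\mathcal D\sB_r\Delta\zeta|\le\tfrac12\sB_r(\sigma+\zeta).
\end{equation}
Therefore
\[
\Delta h_r\le\tfrac12\sA_r(3\zeta-\sigma),\qquad\partial_rh_r\le\tfrac r2\,\sB_r(3\zeta-\sigma)-2rf_r .
\]
The first inequality implies (2), since $\Delta_m(m^{-1/2}h)=m^{-1/2}\Delta h-m^{-1}h\,\Delta m^{1/2}$.

By \eqref{eq:K3} we have $3\sB_r\zeta\le f_r$. So the two inequalities together give
\begin{equation}\label{eq:monotone}
\partial_r(\sA_rh_r)=r\sB_r\Delta h_r+\sA_r\partial_rh_r\le r\sA_r\big(3\sB_r\zeta-\sB_r\sigma-2f_r\big)\le-r\,\sA_r(f_r+\sB_r\sigma).
\end{equation}
On the other hand, for $j\le2$,
\[
|D^j\sA_rh_r|\le\sA_r|D^j\sA_r\zeta|+Cr^{2-j}\sA_rf_r\le C\sA_rf_r,
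\]
so that $|D^2\Psi|\le C\sA_rf_r$. For $r/2\le r'\le r$, the second part of \eqref{eq:f} and \eqref{eq:K2} give
\[
f_r\le f_{r'}+C\,\sB_{r'}(\sigma+\zeta)\le C(f_{r'}+\sB_{r'}\sigma).
\]
Now (3) follows from \eqref{eq:K2} and \eqref{eq:monotone}. The last assertion of the lemma holds because $f_r\le C\|\zeta\|_{C^2}$.
\end{proof}

We fix $L\ge4$ with $c_0L^2\ge24$ and attach to each level $\xi\ge\eps/2$ the length
\[
r(\xi):=L\sqrt\tau\,\xi^{-1/(2p)},
\]
which is at most $r_0$ for small $\tau$. For $\zeta\in\mathcal Z$ and $\mu=u\mm+\mu^\perp\ge\eps\mm$, the \emph{nonlinear potential} is
\[
\mathcal H(\zeta,\mu):=\int\!\!\int_{\eps/2}^{u(x)}\Psi_\zeta(x,r(\xi))\dd\xi\dd\mm(x)+\int\Psi_\zeta(x,0)\dd\mu^\perp(x).
\]
By Lem.~\ref{lem:extension}(3), $\Psi$ is nonincreasing in $r$. Hence the inner integral is a convex function of $u(x)$, and
\begin{equation}\label{eq:Hupper}
0\le\mathcal H(\zeta,\mu)\le C\int\zeta\dd\mu .
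\end{equation}

In the next two statements, $\nu\ge\eps\mm$ is diffuse and $\mu=J_\tau\nu$. Thus $\mu=u\mm$ with $u\ge\eps$. By Lem.~\ref{lem:step}(3), the function
\[
R:=L\sqrt s=r(u)
\]
is $L$-Lipschitz. This implies that smoothing the layers of $u$ changes its powers only by bounded factors.

\begin{lmm}\label{lem:layers}
For $\beta\in\{q,1\}$ and continuous $h\ge0$,
\[
\int\!\!\int_{\eps/2}^{u(x)}\sA_{r(\xi)}h(x)\,\xi^{\beta-1}\dd\xi\dd\mm(x)\ \asymp\ \int h\,u^\beta\dd x .
\]
In particular, for $\zeta,\zeta'\in\mathcal Z$,
\begin{equation}\label{eq:Hlip}
\mathcal H(\zeta,\mu)\asymp\int\zeta u\dd x,\qquad|\mathcal H(\zeta,\mu)-\mathcal H(\zeta',\mu)|\le C_1\int|\zeta-\zeta'|\,u\dd x .
\end{equation}
\end{lmm}

\begin{proof}
Put $\chi_\xi:=\sA_{r(\xi)}1_{\{R<r(\xi)\}}$. By Fubini's theorem and the symmetry of $\eta$, it suffices to show that $\int_{\eps/2}^\infty\chi_\xi(z)\xi^{\beta-1}\dd\xi\asymp u(z)^\beta$ whenever $R(z)>0$.

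If $u(z)/2\le\xi\le3u(z)/4$, then $r(\xi)-R(z)\ge c\,r(\xi)$. So $\{R<r(\xi)\}$ contains the ball of radius $c\,r(\xi)/L$ around $z$, and $\chi_\xi(z)\ge c$. This gives the lower bound.

If $\xi\ge4^pu(z)$, then $r(\xi)\le R(z)/2$, and $\{R<r(\xi)\}$ has distance at least $R(z)/(2L)$ from $z$. By the decay of $\eta$,
\[
\chi_\xi(z)\le C\big(r(\xi)/R(z)\big)^{4p}=C\big(u(z)/\xi\big)^2 .
\]
Together with $\chi_\xi\le1$, this gives the upper bound. Finally, \eqref{eq:Hlip} follows from Lem.~\ref{lem:extension}(1).
\end{proof}

\begin{prpstn}\label{prop:onestep}
For every $\zeta\in\mathcal Z$ and $\sigma=(1-\Delta)\zeta$,
\begin{equation}\label{eq:onestep}
(1-C\tau)\,\mathcal H(\zeta,\mu)+c_1\tau\int\sigma\,u^q\dd x\ \le\ \mathcal H(\zeta,\nu).
\end{equation}
\end{prpstn}

\begin{proof}
By convexity, by $\Psi(x,0)\ge\Psi(x,R(x))$ and by \eqref{eq:monge},
\begin{equation}\label{eq:convex}
\mathcal H(\zeta,\nu)-\mathcal H(\zeta,\mu)\ge\int\Psi(x,R(x))\dd(\nu-\mu)=\int\big[Q\,\Psi(T,R\circ T)-\Psi(x,R)\big]u\dd\mm .
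\end{equation}
Since $P\le\eps^{-1/p}$ and $|\nabla s|^2\le3s$, we have
\begin{equation}\label{eq:near}
Q=1+O(\tau),\qquad T(x)-x=-(1+O(\tau))\nabla s(x).
\end{equation}

Fix a point $x$ with $R=R(x)>0$ at which the inequality in \eqref{eq:monge} holds. Write $y:=T(x)$, $\lambda:=|\nabla s(x)|$ and $R_*:=(R^2-L^2\lambda^2/6)^{1/2}$. Then
\[
R(y)\le R_*,\qquad R/2\le R_*\le R,\qquad R(R-R_*)\ge L^2\lambda^2/12,\qquad|y-x|\le2\lambda\le R .
\]
Let $\Gamma$ be the maximum of $|D^2\Psi(\cdot,R)|$ on the segment from $x$ to $y$. By Lem.~\ref{lem:extension}(3), the choice of $L$ and Taylor's formula,
\[
\Psi(y,R(y))\ \ge\ \Psi(y,R_*)\ \ge\ \Psi(y,R)+2\lambda^2\Gamma\ \ge\ \Psi(x,R)+\nabla\Psi(x,R)\cdot(y-x).
\]
So the remainder has been absorbed. By Lem.~\ref{lem:extension}(1), $\lambda|\nabla\Psi(x,R)|\le C\Psi(x,R)$. In view of \eqref{eq:near}, the bracket in \eqref{eq:convex} is therefore at least
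\[
-\nabla\Psi(x,R)\cdot\nabla s-C\tau\,\Psi(x,R).
\]

For $u/2\le\xi\le u$ we have $\Psi(x,r(\xi))\asymp\Psi(x,R)$. Hence $\int\Psi(x,R)u\dd\mm\le C\mathcal H(\zeta,\mu)$, which takes care of the second term.

For the first term, note that $-u\nabla s=\frac\tau p\,u^{q-1}\nabla u$ a.e. We apply the divergence theorem to the Lipschitz field
\[
m(x)\int_{\eps/2}^{\min\{u(x),k\}}\nabla\Psi(x,r(\xi))\,\xi^{q-1}\dd\xi
\]
and let $k\to\infty$. This is allowed because $\Psi(\cdot,r)$ is bounded in $C^2$, and $u|\nabla s|$ and $u^q$ are integrable. We obtain
\[
-\int\nabla\Psi(x,R)\cdot\nabla s\;u\dd\mm=\frac\tau p\int\!\!\int_{\eps/2}^{u(x)}(-\Delta_m\Psi)(x,r(\xi))\,\xi^{q-1}\dd\xi\dd\mm .
\]
By Lem.~\ref{lem:extension}(2), Lem.~\ref{lem:layers} and $\xi^{q-1}\le C$, the right-hand side is at least $c_1\tau\int\sigma u^q\dd x-C\tau\mathcal H(\zeta,\mu)$.
\end{proof}

We now iterate \eqref{eq:onestep} along a backward linear scheme for the test function. This is a discrete relative of the duality method in \cite{P82}.

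\begin{thrm}\label{thm:potential}
Let $\nu\ge\eps\mm$ and $U:=G\nu\in L^{1/q}(\T)$, and write $J_\tau^n\nu=u^n\mm$. If $n\ge1$ and $t:=n\tau\le t_*$, then
\begin{equation}\label{eq:potential}
\int\zeta\,u^n\dd x\ \le\ C\,t^{-1/q}\int\zeta\,U^{1/q}\dd x
\end{equation}
for every bounded $\zeta$ with $(1-\Delta)\zeta\ge0$ in the sense of distributions. Equivalently, $Gu^n\le Ct^{-1/q}G(U^{1/q})$ a.e.
\end{thrm}

\begin{proof}
By mollification we may assume $\zeta\in\mathcal Z$. Put $\mu^j:=J_\tau^j\nu$ and, for $j\ge1$, $P_j:=(u^j)^{q-1}$. Let $\alpha:=c_1/(8C_1)$. For $\iota>0$ we choose smooth functions $b_j$ with
\[
\alpha(P_j+\iota)\le b_j\le2\alpha(P_j+\iota).
\]
Starting from $\zeta_n:=\zeta$, we define $\zeta_{n-1},\dots,\zeta_0$ by the elliptic equations
\[
\zeta_{j-1}+\tau b_j\sigma_{j-1}=\zeta_j,\qquad\text{where }\sigma_i:=(1-\Delta)\zeta_i .
\]
The difference $v=\zeta_j-\zeta_{j-1}$ solves $(1-\Delta)v+v/(\tau b_j)=\sigma_j$. By the maximum principle and induction, $v\ge0$. Thus all $\zeta_j$ belong to $\mathcal Z$, and
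\begin{equation}\label{eq:telescope}
0<\zeta_0\le\dots\le\zeta_n=\zeta,\qquad\alpha\tau\sum_{j=1}^nP_j\sigma_{j-1}\le\zeta .
\end{equation}

Below, $o(1)$ refers to $\iota\downarrow0$ with $\tau$ and $\zeta$ fixed. On $\{P_j\ge\iota\}$ we have $b_ju^j\le4\alpha(u^j)^q$. So by \eqref{eq:Hlip},
\[
\mathcal H(\zeta_j,\mu^j)-\mathcal H(\zeta_{j-1},\mu^j)\le\frac{c_1\tau}2\int\sigma_{j-1}(u^j)^q\dd x+C_1\|\zeta\|_\infty\int_{\{P_j<\iota\}}u^j\dd x,
\]
and the last term is $o(1)$. Combining this with \eqref{eq:onestep} for $\zeta_{j-1}$, we find
\[
(1-C\tau)\mathcal H(\zeta_j,\mu^j)+\frac{c_1\tau}2\int\sigma_{j-1}(u^j)^q\dd x\le\mathcal H(\zeta_{j-1},\mu^{j-1})+o(1).
\]
Let $\Theta:=\int\zeta_0\dd\nu$. The discrete Gronwall lemma, \eqref{eq:Hupper} and \eqref{eq:Hlip} give
\begin{equation}\label{eq:theta}
\int\zeta u^n\dd x+\tau\sum_{j=1}^n\int\sigma_{j-1}(u^j)^q\dd x\le C_2\Theta+o(1).
\end{equation}

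It remains to bound $\Theta$. For every $\varrho>0$ we have $U\le\varrho\,(u^j)^q+\varrho^{1-1/q}P_jU^{1/q}$ a.e., because the second term alone exceeds $U$ wherever $U>\varrho(u^j)^q$. By \eqref{eq:telescope} and \eqref{eq:theta},
\[
t\,\Theta\le\tau\sum_{j=1}^n\int\zeta_{j-1}\dd\nu=\tau\sum_{j=1}^n\int\sigma_{j-1}U\dd x\le\varrho\,C_2\Theta+\frac{\varrho^{1-1/q}}{\alpha}\int\zeta\,U^{1/q}\dd x+o(1).
\]
The choice $\varrho=t/(2C_2)$ yields $\Theta\le Ct^{-1/q}\int\zeta U^{1/q}\dd x+o(1)$. We insert this into \eqref{eq:theta} and let $\iota\downarrow0$.
\end{proof}

To deduce equi-integrability from \eqref{eq:potential}, we need to know that high superlevel sets have small $H^1$-capacity. The following estimate will provide this.

\begin{lmm}\label{lem:log}
If $\nu\ge\eps\mm$ is diffuse and $J_\tau^n\nu=u^n\mm$, then $\tau\sum_{0<n\tau\le t_*}\int|\nabla\log u^n|^2\dd\mm$ is bounded independently of $\tau$.
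\end{lmm}

\begin{proof}
The functional $\mathcal G(u\mm+\mu^\perp):=p\int u^{1/p}\dd\mm$ is concave, and it is bounded along the scheme because the masses are. Consider one step $\mu^n=J_\tau\mu^{n-1}$, and write $u=u^n=P^{-p}$. By concavity and \eqref{eq:monge},
\[
\mathcal G(\mu^{n-1})-\mathcal G(\mu^n)\le\int P^{p-1}\dd(\mu^{n-1}-\mu^n)=\int\big[Q\,(P\circ T)^{p-1}-P^{p-1}\big]u\dd\mm .
\]
We have $0\le P\circ T\le P-\frac\tau3|\nabla P|^2$, and $(1-z)^{p-1}\le1-cz$ for $0\le z\le1$. Using \eqref{eq:near} and $P^{p-2}u=P^{-2}$, we arrive at
\[
c\tau\int\frac{|\nabla P|^2}{P^2}\dd\mm\le(1+C\tau)\,\mathcal G(\mu^n)-\mathcal G(\mu^{n-1}).
\]
By truncation, $\log u=-p\log P$ belongs to $H^1(\T)$. It remains to sum over $n$.
\end{proof}

\section{Minimizing Movement approach}

\subsection{Theorem and notion of solution}\label{sec:statement}

For smooth positive initial data $v_0$, equation \eqref{eq:pde} has a unique global smooth solution $S(t)v_0$. This follows from classical parabolic theory, because the maximum principle keeps the solution between $\min\{1,\min v_0\}$ and $\max\{1,\max v_0\}$. Let
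\[
\mathcal X:=\{v\in L^1(\mm):\ \operatorname{ess\,inf}v>0\}.
\]

\begin{lmm}\label{lem:semigroup}
The maps $S(t)$ extend to an order preserving semigroup on $\mathcal X$ with $L^1$-continuous orbits. If $v,v'\ge\eps$ with $0<\eps\le1$, then $S(t)v\ge\eps$ and
\[
\|S(t)v-S(t)v'\|_{L^1(\mm)}\le e^{C_\eps t}\|v-v'\|_{L^1(\mm)} .
\]
If $\eps\le v_k\to v$ in $L^1$, $\tau_k\downarrow0$ and $n_k\tau_k\to t$, then $J_{\tau_k}^{n_k}(v_k\mm)\to(S(t)v)\mm$ in total variation.
\end{lmm}

\begin{proof}
Let $w$ be a smooth positive solution, and let $n\tau$ range over a bounded interval. Define $a,\phi,\psi,Q,T$ from $P:=w(n\tau)^{q-1}$ by the formulas of Lem.~\ref{lem:step}. Then, with errors measured in $C^1$,
\[
T=\mathrm{id}-\tau\nabla P+O(\tau^2),\qquad Q=1-\Sigma\tau(P-1)+O(\tau^2).
\]
For small $\tau$ the map $T$ is a diffeomorphism. The infimum defining $\psi(y)$ is attained, and the first order condition shows that it is attained at $T^{-1}(y)$. So \eqref{eq:opt} holds for $\mu=w(n\tau)\mm$, $\gamma=(\mathrm{id},T)_\#(a\mu)$ and $\nu=T_\#(Q\mu)$. By Rem.~\ref{rem:converse}, $\mu=J_\tau\nu$. By the change of variables formula, the density of $\nu$ is
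\[
\big[w-\tau(\LL w^q-\Sigma w)\big](n\tau)+O(\tau^2)=w((n-1)\tau)+O(\tau^2).
\]
Lem.~\ref{lem:comparison}(2) now gives $\|J_\tau^n(w(0)\mm)-w(n\tau)\mm\|=O(\tau)$. All assertions follow from this, from Lem.~\ref{lem:comparison}, and from the density of smooth functions in $\{v\in L^1:v\ge\eps\}$.
\end{proof}

\begin{dfntn}\label{def:adm}
A curve $u:(0,\infty)\to\mathcal X$ is an \emph{admissible solution} of \eqref{eq:pde} if $u(t_0+t)=S(t)u(t_0)$ for all $t_0,t>0$. If $\Sigma=0$, we also call $u\equiv0$ admissible. We say that $u$ has \emph{initial trace} $\nu\in\M$ if $u(t)\mm\rightharpoonup\nu$ as $t\downarrow0$.
\end{dfntn}

Away from $t=0$, admissible solutions are $L^1$-limits of classical ones. In particular, they solve \eqref{eq:pde} in the sense of distributions.

\begin{thrm}\label{thm:main}
Let $d\ge1$, $0<q<1$ and $\Sigma\ge0$, and let $\mu_0\in\M$ be arbitrary. Write $\mu_0=\mu_0^{\dif}+\mu_0^{\con}$ for its decomposition with respect to $\operatorname{Cap}_{2,1/(1-q)}$. Then there is exactly one admissible solution $u$ of \eqref{eq:pde} with initial trace $\mu_0^{\dif}$, and the discrete solutions of \eqref{eq:scheme} satisfy
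\begin{equation}\label{eq:main}
\mu_\tau(t)\ \rightharpoonup\ \mu(t):=u(t)\,\mm+e^{-\Sigma t}\mu_0^{\con}\qquad\text{as }\tau\downarrow0,\text{ for every }t>0 .
\end{equation}
Thus, with $\mu(0):=\mu_0$, we have $\mathrm{MM}(\Phi;\mu_0)=\mathrm{GMM}(\Phi;\mu_0)=\{\mu\}$. If $\mu_0$ is diffuse, the convergence \eqref{eq:main} holds in total variation.
\end{thrm}

\subsection{Proof}\label{sec:proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
\emph{Step 1: Admissible solutions are determined by their initial trace.}
We use Pierre's idea \cite{P82} of comparing a solution with a time shift of the other one on the level of potentials. If $\Sigma=0$ and the trace is zero, the claim follows from conservation of mass. So let $u,\tilde u$ be $\mathcal X$-valued admissible solutions with the same trace. We multiply them by $e^{\Sigma t}$ and use $\int_0^te^{\Sigma t'/p}\dd t'$ as the new time. The equation becomes $\partial_tu=\LL u^q$.

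Let $W(t):=\int_0^tu^q\dd t'\in L^1$, define $\tilde W$ likewise, and fix $h>0$. Since the traces agree,
\[
D(t):=W(t)-\tilde W(t+h)\qquad\text{satisfies}\qquad\LL D(t)=u(t)-\tilde u(t+h).
\]
Write $\LL_0:=\LL-\Sigma$. For $t_0>0$, Kato's inequality gives
\[
(1-\LL_0)D(t_0)_+\le f_{t_0}:=1_{\{D(t_0)>0\}}\big((1+\Sigma)W(t_0)+\tilde u(t_0+h)\big).
\]
Hence $D(t_0)\le Z_{t_0}:=(1-\LL_0)^{-1}f_{t_0}$. Note that $Z_{t_0}\ge0$ and $\LL Z_{t_0}\le(1+\Sigma)Z_{t_0}$. As $t_0\downarrow0$, we have $W(t_0)\to0$ and $\tilde u(t_0+h)\to\tilde u(h)$ in $L^1$. Since $\tilde W(h)>0$ a.e., the measure of $\{D(t_0)>0\}$ tends to zero. Therefore $f_{t_0}$ and $Z_{t_0}$ tend to zero in $L^1$.

Let $v,\tilde v$ be the classical solutions that equal $e^{\delta\LL_0}u(t_0)$ and $e^{\delta\LL_0}\tilde u(t_0+h)$ at time $t_0$, where $\delta>0$. The smooth function $D^\delta(t):=e^{\delta\LL_0}D(t_0)+\int_{t_0}^t(v^q-\tilde v^q)\dd t'$ satisfies $\LL D^\delta=v-\tilde v$. Hence
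\[
\partial_tD^\delta=b\,\LL D^\delta,\qquad0<b:=\frac{v^q-\tilde v^q}{v-\tilde v}\le\tilde v^{\,q-1}\le C_h:=\big(\operatorname{ess\,inf}\tilde u(h)\big)^{q-1},
\]
with $b:=q\tilde v^{\,q-1}$ where $v=\tilde v$. By the maximum principle, $D^\delta(t)\le e^{(1+\Sigma)C_ht}e^{\delta\LL_0}Z_{t_0}$ for $t\ge t_0$. We let $\delta\downarrow0$, using Lem.~\ref{lem:semigroup}, and then $t_0\downarrow0$. This gives $W(t)\le\tilde W(t+h)$. Letting $h\downarrow0$ and exchanging the two solutions, we find $W=\tilde W$, and so $u=\tilde u$.

\medskip
\emph{Step 2: Data $\nu\ge\eps\mm$ with $G\nu\in L^{1/q}$.}
Let $\mu$ be a limit of the discrete solutions along a sequence $\tau_k\downarrow0$. By Lem.~\ref{lem:log} and Fatou's lemma, for a.e.\ $t_0>0$ there is a subsequence along which $v_k:=u_{\tau_k}(t_0)$ satisfies $\sup_k\|\nabla\log v_k\|_{L^2}<\infty$. As $v_k\ge\eps$ and the masses are bounded,
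\[
M:=\sup_k\|\log v_k\|_{H^1}<\infty .
\]

For $\lambda>1$, let $\zeta_{k,\lambda}$ minimize the $H^1$-norm among the functions that are at least $1$ a.e.\ on $\{v_k>\lambda\}$. Then
\[
0\le\zeta_{k,\lambda}\le1,\qquad(1-\Delta)\zeta_{k,\lambda}\ge0,\qquad\|\zeta_{k,\lambda}\|_{H^1}\le M/\log\lambda .
\]
By Thm.~\ref{thm:potential},
\[
\int_{\{v_k>\lambda\}}v_k\dd x\le C\,t_0^{-1/q}\int\zeta_{k,\lambda}\,(G\nu)^{1/q}\dd x .
\]
The right-hand side tends to zero as $\lambda\to\infty$, uniformly in $k$. So $(v_k)$ is equi-integrable. By Rellich's theorem a further subsequence converges a.e., and hence in $L^1$. Its limit $v\ge\eps$ is the density of $\mu(t_0)$. By Lem.~\ref{lem:semigroup}, along this subsequence
\[
\mu_{\tau_k}(t)\to(S(t-t_0)v)\,\mm\quad\text{in total variation, for all }t\ge t_0 .
\]

Since $t_0$ can be taken arbitrarily small and $\mu$ is weakly continuous, we have $\mu=u\mm$ for an admissible solution $u$ with trace $\nu$. By Step 1, $u$ does not depend on the sequence. Thus $\mu_\tau(t)\to u(t)\mm$ in total variation for every $t>0$.

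\medskip
\emph{Step 3: Convergence for arbitrary data.}
By Prop.~\ref{prop:cap}(2) there are $\nu_j\uparrow\mu_0^{\dif}$ with $G\nu_j\in L^{1/q}$. Step 2 applies to $\nu_j+\mm/j$, and we call the resulting admissible solution $u_j$. Let $\mu$ be a limit of the discrete solutions from $\mu_0$ along some sequence. After passing to a diagonal subsequence, the discrete solutions from each $\nu_j$ converge too. We apply Lem.~\ref{lem:stability} to the pairs $\nu_j\le\mu_0$ and $\nu_j\le\nu_j+\mm/j$ and obtain
\begin{equation}\label{eq:uniform}
\sup_{0<t\le t_*}\big\|\mu(t)-e^{-\Sigma t}\mu_0^{\con}-u_j(t)\mm\big\|\to0\qquad(j\to\infty)
\end{equation}
for every $t_*>0$. Hence $u_j(t)$ converges in $L^1$ to some $u(t)$, and $\mu(t)=u(t)\mm+e^{-\Sigma t}\mu_0^{\con}$. The functions $u_j$ do not depend on the sequence of time steps, so neither does $\mu$. By Prop.~\ref{prop:limits}, the whole family $\mu_\tau$ converges to $\mu$, and $u$ has the initial trace $\mu_0^{\dif}$.

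Suppose that $\mu_0$ is diffuse. For each of the two pairs above, the discrete solutions are ordered. Their distance in total variation is thus the difference of their masses, and it passes to the weak limit. Together with Step 2 and Lem.~\ref{lem:stability}, this shows that \eqref{eq:main} holds in total variation.

\medskip
\emph{Step 4: The limit $u$ is admissible.}
In view of \eqref{eq:uniform} and Lem.~\ref{lem:semigroup}, it suffices to bound $u_j(t)$ from below for each $t>0$, uniformly for large $j$. For $\Sigma>0$ we have $u_j(t)\ge\ell(t)$. If $\Sigma=0$ and $\mu_0^{\dif}=0$, then $u\equiv0$ and there is nothing to prove.

Let $\Sigma=0$ and $\mu_0^{\dif}\ne0$. Consider a classical solution with $0<v\le1$. For $\lambda>1$, the function $\lambda v(\lambda^{q-1}t)$ is a solution that lies above $v$. Differentiating at $\lambda=1$ gives the B\'enilan--Crandall inequality $\partial_tv\le pv/t$ \cite{BC}. Since $v\le v^q$, it follows that
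\[
\Big(\frac{p(p-1)}t-\Delta_m\Big)v(t)^q\ge0 .
\]
The Green function of this operator on $\T$ has a positive lower bound. So $\min v(t)^q\ge c_t\int v(t)^q\dd\mm\ge c_t\int v(0)\dd\mm$ with $c_t>0$. By approximation and comparison,
\[
u_j(2t)^q\ge c_t\int\min\{u_j(t),1\}\dd\mm\qquad\text{a.e.}
\]
The right-hand side has a positive limit as $j\to\infty$, because $\int u(t)\dd\mm=\|\mu_0^{\dif}\|>0$.
\end{proof}

\subsection{Comments and outlook}\label{sec:comments}

Thm.~\ref{thm:main} and Prop.~\ref{prop:cap}(3) immediately give the following.

\begin{crllr}\label{cor:dimension}
Let $\mu$ be the Minimizing Movement starting from $\mu_0$.
\begin{enumerate}[\rm(1)]
\item The measure $\mu(t)$ is absolutely continuous for some $t>0$, and then for all $t>0$, if and only if $\mu_0$ is diffuse. This holds for every $\mu_0$ if and only if $q>1-2/d$.
\item Let $\mu_0$ be absolutely continuous with respect to the volume measure of a compact $C^1$-submanifold of codimension $k\ge1$. If $k<2/(1-q)$, then $\mu(t)$ is absolutely continuous for all $t>0$. If $k\ge2/(1-q)$, then
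\begin{equation}\label{eq:explicit}
\mu(t)=\big(1-e^{-(1-q)\Sigma t}\big)^{1/(1-q)}\,\mm+e^{-\Sigma t}\mu_0 .
\end{equation}
\end{enumerate}
\end{crllr}

Formula \eqref{eq:explicit} gives the Minimizing Movement for every concentrated datum. If $q\le1-2/d$, this includes all finite sums of Dirac masses. These are weakly dense in $\M$, so in this range the limit $\tau\downarrow0$ does not commute with particle approximations of the datum.

The theorem also shows what is gained by the reaction term. The Wasserstein flow keeps $\mu_0^{\con}$ forever. For $\Sigma>0$, every Minimizing Movement tends to $\mm$ in total variation as $t\to\infty$. Indeed, $u(t)\ge\ell(t)\to1$, and the mass $y=\int u\dd\mm$ satisfies $\dot y\le\Sigma(y^q-y)$.

We return to the selection problem. For \emph{every} singular $\mu_0$, the curve \eqref{eq:explicit} satisfies the limit form of the weak equation \eqref{eq:weak}. By Thm.~\ref{thm:main}, the scheme selects it only if $\mu_0$ is concentrated. In the example of (\cite{Fl}, Sect.~3.3), an unwanted weak solution is ruled out by the energy dissipation inequality. The next example shows that, for energies of linear growth, not even the corresponding equality suffices.

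\begin{xmpl}
Let $\Sigma=0$, $d\ge3$ and $\max\{\frac12,1-\frac2d\}<q<1-\frac1d$. Let $\mu=u\mm+\mu^\perp$ be a probability measure at a small Wasserstein distance $\rho>0$ from the Dirac mass $\delta_0$, so that $\rho^2=\int\mathsf d(x,0)^2\dd\mu$. H\"older's inequality, applied inside and outside the ball of radius $\rho$, gives
\begin{align*}
q\big(\E(\delta_0)-\E(\mu)\big)=\int u^q\dd\mm&\le C\rho^{d(1-q)}+\rho^{2q}\Big(\int_{\{\mathsf d(x,0)>\rho\}}\mathsf d(x,0)^{-2qp}\dd\mm\Big)^{1-q}\\
&\le C\big(\rho^{d(1-q)}+\rho^{2q}\big)|\log\rho|\ =\ o(\rho).
\end{align*}
So the local slope and the relaxed slope of $\E$, in the sense of \cite{AGS}, vanish at $\delta_0$. The constant curve $\delta_0$ is therefore a weak solution and satisfies the energy dissipation equality. But by Cor.~\ref{cor:dimension}(1), the Minimizing Movement starting from $\delta_0$ is absolutely continuous at all positive times.
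\end{xmpl}

Finally, we list what is not covered. We have worked on the torus, because Lem.~\ref{lem:extension} uses convolutions, and we have not treated domains with boundary. The target $\mm$ is arbitrary, but there is no additional nonconstant potential $V$. We expect that a smooth potential transports $\mu_0^{\con}$ along $-\nabla V$. We have also not treated the exponents $q\le0$, which include the reverse Kullback--Leibler divergence. There one expects singular mass to be released at a finite rate, and the loss of constants in \eqref{eq:onestep} would no longer be harmless.

\end{document}
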